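\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\def\cro{{\mbox{\sc cr}}}
\def\ocr{{\mbox{\sc ocr}}}
\def\pcr{{\mbox{\sc pcr}}}

\title{Optimal constants in the Crossing Lemma\\ for the odd-crossing number of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every drawing of a graph with $n\ge3$ vertices and $m$ edges contains at least $\frac73m-\frac{25}3(n-2)$ and at least $3m-\frac{35}3(n-2)$ pairs of edges that cross an odd number of times. Both bounds are tight. For drawings in which adjacent edges cross an even number of times, they give the best possible constant in the Crossing Lemma under the assumption $m\ge dn$, for every $4\le d\le5$. For $d=5$ this constant is $1/37.5$. It also follows that $2$-odd-planar graphs have at most $\frac{35}6(n-2)$ edges.
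\end{abstract}

\section{Introduction}

All graphs are finite and simple. In a {\em drawing}, the vertices are distinct points and the edges are simple arcs that avoid the vertices other than their endpoints. Two edges have finitely many common interior points, and they cross at each of them. They form an {\em odd pair} if the number of these points is odd.

The {\em crossing number} $\cro(G)$, the {\em pair-crossing number} $\pcr(G)$ and the {\em odd-crossing number} $\ocr(G)$ are the least numbers of crossings, of crossing pairs and of odd pairs in a drawing of $G$. If adjacent edges must cross an even number of times, or must not cross at all, the least number of odd pairs is denoted by $\ocr_*(G)$ and $\ocr_+(G)$, respectively. If odd pairs of adjacent edges are allowed but not counted, we get $\ocr_-(G)$. We have
$$\ocr_-(G)\le\ocr(G)\le\ocr_*(G)\le\ocr_+(G)\le\cro(G),\qquad \ocr(G)\le\pcr(G)\le\cro(G).$$

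The Crossing Lemma \cite{ACNS82}, \cite{L83} says that for every $d\ge4$ there is a $c>0$ such that $\cro(G)\ge cm^3/n^2$ whenever $G$ has $n$ vertices and $m\ge dn$ edges. For $\ocr_*$, Karl and T\'oth \cite{KT23} obtained $c=1/54$ with $d=6$. Alm\'asi and T\'oth proved that $\ocr(G)\ge2m-7n$ and deduced the following.

\begin{theorem}[\cite{AT26}]\label{AT}
If $m\ge5.25n$, then $\ocr_*(G)\ge\frac1{41.4}\frac{m^3}{n^2}$.
\end{theorem}

Soon afterwards Hungerl\"ander found a family of linear bounds by an algebraic method, which comes from OpenAI's proof of the Harary--Hill conjecture. He proved them for $\cro$ and observed that the proof works for $\ocr_*$.

\begin{theorem}[{\cite[Theorem 1 and Section 8]{H26}}]\label{Hung}
For every integer $1\le r<n$ we have $\ocr_*(G)\ge\binom r2\left(m-(r+1)n+\binom{r+2}2\right)$.
\end{theorem}

The resulting constant tends to $2/27$ as $d\to\infty$. It is $1/41.7$ for $d=5$, $1/38.6$ for $d=5.25$ and $1/36$ for $d=6$. According to \cite{H26}, Alm\'asi and T\'oth have reached the constant $1/35$ for $\ocr_-$ with $d=77$, and Nie has extended the algebraic method to $\ocr_-$. We have not seen Nie's work.

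Here we determine the optimal constant for $4\le d\le5$, and we improve these values up to $d=6$. Let
$$c(d)=\frac{7d-25}{3d^3}\quad\text{for }4\le d\le5,\qquad c(d)=\frac{9d-35}{3d^3}\quad\text{for }5\le d\le\frac{35}6.$$

\begin{theorem}\label{crlemma}
Let $4\le d\le\frac{35}6$, and let $G$ have $n$ vertices and $m\ge dn$ edges. Then
$$\ocr_+(G)\ge\ocr_*(G)\ge c(d)\,\frac{m^3}{n^2}.$$
For $4\le d\le5$ the constant $c(d)$ is best possible, even for $\cro(G)$.
\end{theorem}

We have $c(5)=1/37.5$, $c(5.25)>1/35.5$ and $c(35/6)>1/34.03$. Theorem \ref{crlemma} follows from two linear bounds, which need no assumption on adjacent edges.

\begin{theorem}\label{linear}
Every graph $G$ with $n\ge3$ vertices and $m$ edges satisfies
$$\ocr(G)\ge\frac73m-\frac{25}3(n-2)\qquad\text{and}\qquad\ocr(G)\ge3m-\frac{35}3(n-2).$$
For infinitely many $n$ there is a graph that attains both bounds.
\end{theorem}

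For $\cro(G)$ these inequalities are due to Pach, Radoi\v ci\'c, Tardos and T\'oth \cite{PRTT06}. Theorem \ref{linear} is stronger than the bound $2m-7n$ whenever $m>4n$. For large $n$ it is stronger than all the bounds of Theorem \ref{Hung} when $4n<m<6.1n$. It does not improve the limiting constant $2/27$.

A graph is {\em $k$-odd-planar} if it has a drawing in which no edge belongs to more than $k$ odd pairs. Let $m_k^{\rm odd}(n)$ be the largest number of edges of such a graph on $n$ vertices. It is known that $m_1^{\rm odd}(n)=4n-8$ for $n\ge12$ \cite{AT26}, and that $m_2^{\rm odd}(n)\le7n-12$ \cite{KT23}. If adjacent edges cross an even number of times, Theorem \ref{Hung} lowers the last bound to $6n-15$. For $k=2$ there are at most $m$ odd pairs, so Theorem \ref{linear} gives the following.

\begin{corollary}\label{two}
For $n\ge3$ we have $m_2^{\rm odd}(n)\le\frac{35}6(n-2)$.
\end{corollary}

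As in \cite{PT97} and \cite{AT26}, we charge the edges to the faces of a largest plane subgraph. The difficulty is that two edges forced to cross in a face may cross again elsewhere and so form an even pair. We show that for triangular faces of a minimal counterexample this essentially cannot happen, by comparing the plane subgraph with a second one, obtained from a topological theorem of Aharoni and Berger.

Section \ref{sec:linear} contains the proof of the inequalities in Theorem \ref{linear}. Theorem \ref{crlemma} and the tightness statements are proved in Section \ref{sec:cr}.

\section{On drawings with few odd pairs}\label{sec:linear}

The two edges of an odd pair are {\em partners}. A subgraph is {\em even} if it contains no odd pair. An {\em end} of an edge is a short piece of it at an endpoint, and the {\em rotation} at a vertex is the cyclic order of the ends there. Exchanging two consecutive ends near their vertex changes the parity of that pair of edges and of no other pair.

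\begin{lemma}[{\cite[Lemma 2.2]{AT26}}]\label{redraw}
Let $H$ be a connected spanning even subgraph in a drawing of $G$. Then $G$ has a drawing with the same rotations and the same odd pairs in which no two edges of $H$ cross.
\end{lemma}

So we may speak of the faces of such a subgraph $H$. They are determined by the rotations. Every edge of $H$ occurs twice on the boundary walks, and we call these occurrences its {\em sides}. Let $|\Phi|$ be the number of sides of a face $\Phi$. For an edge $e\notin H$, following $e$ from one end to the other shows that
\begin{equation}\label{parity}
\#\{\text{ends of $e$ in }\Phi\}\equiv\#\{\text{sides of $\Phi$ that belong to partners of }e\}\pmod2.
\end{equation}
Suppose that $\Phi$ is bounded by a cycle and that $e$ has exactly one partner $f$ on this cycle. Then $e$ has exactly one end in $\Phi$, and we say that $e$ {\em enters $\Phi$ through $f$}. Let $e'$ enter $\Phi$ through $f'\ne f$. We say that $e$ and $e'$ {\em alternate} if, in the cyclic order of sides and ends around $\Phi$, the end of $e$ and the side $f$ separate the end of $e'$ from $f'$.

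\begin{lemma}\label{alternate}
In this situation, suppose that $f$ and $f'$ are the only partners of $e$ and $e'$ in $H$, and that the faces $\Psi$ and $\Psi'$ on the other sides of $f$ and $f'$ are different. Then $e$ and $e'$ are partners if and only if they alternate.
\end{lemma}

\begin{proof}
By (\ref{parity}), the ends of $e$ lie in $\Phi$ and $\Psi$. Let $\bar e$ be a curve with the same ends that crosses $f$ once and otherwise stays in $\Phi\cup\Psi$. Without their common ends, $e$ and $\bar e$ form a closed curve $\gamma$, which avoids the vertices and crosses every edge of $H$ an even number of times. Since $H$ is connected and spanning, the winding numbers of $\gamma$ around all vertices have the same parity. So every curve joining two vertices crosses $\gamma$ an even number of times.

Hence we may replace $e$ by $\bar e$, and likewise $e'$ by $\bar e'$, without changing the parity of the pair. The new curves can cross only in $\Phi$, and there they cross an odd number of times exactly when $e$ and $e'$ alternate.
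\end{proof}

An edge is a {\em cross edge} of a partition of the vertices if it joins two different parts. The next statement is the graphic case of a theorem on matroids. As usual, $(-1)$-connected means nonempty.

\begin{lemma}[{Aharoni and Berger \cite[Theorem 4.5]{AB06}}]\label{AB}
Let $\cal C$ be a simplicial complex on the edge set of a connected graph. Suppose that for every partition of the vertices into $j+1\ge2$ parts, the subcomplex induced by the cross edges is $(j-2)$-connected. Then the edge set of some spanning tree belongs to $\cal C$.
\end{lemma}

\begin{lemma}\label{tree}
Let $a\ge6$. Suppose that in a drawing every edge has at most two partners, and that there is no even spanning tree. Then there is a partition of the vertices into $j+1\ge2$ parts whose set $R$ of cross edges has the following properties. Every edge of $R$ has a partner in $R$, and if $R$ contains $x$ odd pairs, then $a|R|-3x\le(4a-12)(j-1)$.
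\end{lemma}

\begin{proof}
For a disconnected graph take $j=1$ and $R=\emptyset$. Otherwise apply Lemma \ref{AB} to the complex of even edge sets. We get a partition for which the subcomplex on $R$ is not $(j-2)$-connected.

The odd pairs in $R$ form paths and cycles, and the subcomplex is the join of their independence complexes. These were determined by Kozlov \cite{K99}. A path with $3k+1$ vertices gives a contractible complex. A path with $3k-1$ or $3k$ vertices, or a cycle with $3k-1$, $3k$ or $3k+1$ vertices, gives a wedge of $(k-1)$-spheres up to homotopy. A join of $(k_i-2)$-connected complexes is $(\sum k_i-2)$-connected. So no path of the first kind occurs, and the values $k$ of the components add up to at most $j-1$.

A path contributes at most $3k(a-3)+3$ to $a|R|-3x$, and a cycle at most $(3k+1)(a-3)$. Both numbers are at most $4k(a-3)$.
\end{proof}

{\bf Proof of the inequalities in Theorem \ref{linear}.}
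Fix $a\in\{7,9\}$ and let $b=5a-10$. We have to show that every drawing with $n\ge3$ vertices, $m$ edges and $X$ odd pairs satisfies
\begin{equation}\label{goal}
am-3X\le b(n-2).
\end{equation}
Take a counterexample $G$ with the fewest vertices, and then with the fewest edges. Call a drawing of $G$ {\em optimal} if it has $\ocr(G)$ odd pairs. In an optimal drawing every edge has at most two partners, since deleting an edge with three or more does not decrease $am-3X$.

The Hanani--Tutte theorem gives $X\ge m-3(n-2)$, so $(a-3)m>(b-9)(n-2)$. Hence $n\ge7$ if $a=7$, and $n\ge8$ if $a=9$. In both cases $(a+2)(n-2)\ge9a-20$.

For a set $Z$ of edges in an optimal drawing, let $\pi(Z)$ be the number of odd pairs with at least one edge in $Z$, and let
$$W(Z)=a|Z|-3\pi(Z).$$
This is the amount by which $am-3X$ drops when $Z$ is deleted. It increases with $Z$. Let $E_J$ be the set of edges with an endpoint in $J$. By the minimality of $G$,
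\begin{equation}\label{delete}
W(E_J)>b|J|\qquad\text{if }1\le|J|\le n-3.
\end{equation}

\begin{claim}\label{notree}
Let $D$ be a set of edges with $W(D)\le9a-20$ such that $G-D$ has no even spanning tree. Then there is a set $J$ of $j$ vertices, $1\le j\le n-3$, such that every edge of $E_J\setminus D$ has a partner outside $D$, and $Z=E_J\cap D$ satisfies
$$W(Z)\ge W(E_J)-(4a-12)(j-1)>(a+2)j+4a-12.$$
\end{claim}

\begin{proof}
Apply Lemma \ref{tree} to $G-D$. Let $C$ be the set of all cross edges in $G$, and let $Z=C\cap D$. Then $W(C)\le W(Z)+(4a-12)(j-1)$.

For a part $A$, let $\sigma(A)$ be $0$, $b-a$ or $b$ according as $|A|=1$, $|A|=2$ or $|A|\ge3$. By minimality, the value of $am-3X$ for the drawing of $G[A]$ is at most $b(|A|-1)-\sigma(A)$. Since (\ref{goal}) fails for $G$, we get $W(C)>b(j-1)+\sum_A\sigma(A)$. Therefore
$$9a-20\ge W(Z)>(a+2)(j-1)+\sum_A\sigma(A).$$
If all parts have at most two vertices, the right-hand side is at least $(a+2)(n-2)$, because $b-a\ge a+2$. If one part has at least three vertices and another at least two, it is at least $2b-a=9a-20$. Both are impossible. So one part has at least three vertices and the others are single vertices. These form the required set $J$.
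\end{proof}

For $D=\emptyset$ the conclusion is absurd, so every optimal drawing has an even spanning tree. Among all optimal drawings and their connected spanning even subgraphs $H$, choose one where $H$ has the most edges. Call the edges of $H$ {\em red} and the others {\em blue}. Subject to this, let the number of red--blue odd pairs be as small as possible. The claims below hold for every such choice. Since $n>3$, every face with at most four sides is bounded by a cycle, and no two triangular faces share two edges.

By maximality, every blue edge has a red partner. We call it {\em single} if it has no other partner, {\em double} if it has two red partners, and {\em mixed} if it has one partner of each color. The blue partner of a mixed edge is mixed as well.

\begin{claim}\label{exchange}
Let $f$ be a red edge that is not a bridge of $H$.

(i) If $f$ has two partners, then neither of them is single. If both are mixed, then they are partners of each other; in this case we call $f$ {\em heavy}.

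(ii) Suppose that $e$ enters a triangular face through $f$, and that its end in this face is at an endpoint of $f$. Then, within the face, at least two ends between this end and $f$ belong to edges that are not partners of $e$.
\end{claim}

\begin{proof}
(i) If a partner $e$ is single, then $H-f+e$ has fewer red--blue odd pairs. If two mixed partners $e,e'$ form an even pair, then $H-f+e+e'$ is even and has more edges.

(ii) Otherwise, move the end of $e$ across the ends in between and across $f$. This destroys the odd pair $\{e,f\}$ and creates at most one odd pair, which is blue--blue.
\end{proof}

\begin{claim}\label{triangle}
At most two edges enter a triangular face $\Delta$. If two edges enter through the same edge, they are not partners. If two edges enter through different edges, they are partners or both are double. In particular, no edge of $\Delta$ is heavy.
\end{claim}

\begin{proof}
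Let $P$ be the set of partners of the edges of $\Delta$. It consists of the entering edges and of the {\em passing} edges, which have two partners on $\Delta$. As $G$ is simple, (\ref{parity}) shows that only entering edges have an end in $\Delta$. The number of entering edges plus twice the number of passing edges is at most $6$.

An entering edge has exactly one endpoint on $\Delta$, where it {\em starts}, and at most one partner not on $\Delta$, its {\em second partner}. It is {\em regular} if it starts opposite to the edge through which it enters. Two regular edges entering through different edges alternate. Call a pair of entering edges {\em bad} if they alternate but are not partners.

We first derive some inequalities from a bad pair $\{e,e'\}$. Let $e,e'$ enter through $f,f'$. Let $p$ be the common vertex of $f$ and $f'$, and let $h$ be the third edge of $\Delta$. Put $P'=P\setminus\{e,e'\}$. Let $D$ consist of $f$, $f'$, the edges of $P$, and the second partners of $e$ and $e'$. Then $|D|\le10$.

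{\em The graph $G-D$ has no even spanning tree.} Indeed, such a tree together with the edges of $\Delta$ would be an even subgraph with $\Delta$ as a face. This subgraph stays connected without $f$ and $f'$, so the faces on their other sides are different. By Lemma \ref{alternate}, $e$ and $e'$ would be partners.

Every edge of $D\setminus\{f,f'\}$ has an odd pair of its own: with an edge of $\Delta$ if it belongs to $P$, and with $e$ or $e'$ otherwise. So $\pi(Z)\ge|Z|-2$ for every $Z\subseteq D$. If $|D|=10$, then six edges enter. By Claim \ref{exchange}(i) the four edges of $P'$ then have second partners, which gives at least two more odd pairs. With the notation
$$\nu(Z)=3|Z|-\pi(Z)$$
it follows that
$$W(D)\le9a-20,\qquad\nu(D)\le20,\qquad\nu(D\setminus\{f,f'\})\le14.$$
Note that $\nu$ also increases with $Z$.

Take $J$, $j$ and $Z$ from Claim \ref{notree}. All partners of $h$ are in $D$, so $J$ contains no endpoint of $h$. From $(a-3)|Z|+6\ge W(Z)>(a+2)j+4a-12$ we get $|Z|\ge j+4$. Hence
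\begin{equation}\label{nu}
3\nu(Z)=W(Z)+(9-a)|Z|>11j+24.
\end{equation}
As $\nu(Z)\le20$, this gives $j\le3$ and $\nu(Z)\ge4j+8$.

Suppose that $p\notin J$. Then $\nu(Z)\le14$, so $j=1$. The vertex of $J$ lies on at most three entering edges. Each of these, and each of the at most two edges of $Z\setminus P$, adds at most $2$ to $\nu(Z)$, and a passing edge adds at most $1$. So $\nu(Z)\le11$, a contradiction. Therefore $p\in J$.

Let $s$ be the number of those edges among $e,e'$ that have a second partner outside $P$. For a set $Y$ with $\{f,f'\}\subseteq Y\subseteq D$, define
\begin{itemize}
\item $i=|Y\cap\{e,e'\}|$ and $k=|Y\cap P'|$;
\item $\theta$ as the number of single edges in $Y\cap P'$ plus the number of odd pairs within $Y\cap P'$;
\item $\ell$ as the number of edges of $P'\setminus Y$ that are partners of $f$ or $f'$.
\end{itemize}
A single edge of $P'$ must be the only partner of $h$. So $\theta\le2$, and $\theta\le1$ if $k\le2$.

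Let $z\le s$ be the number of edges of $Y$ outside $P\cup\{f,f'\}$. The following odd pairs are distinct and meet $Y$: the pairs $\{e,f\}$ and $\{e',f'\}$, one pair for each of these $z$ edges, the $2k-\theta$ pairs that meet $Y\cap P'$, and $\ell$ pairs containing $f$ or $f'$. Since $|Y|=2+i+k+z$, we obtain
\begin{equation}\label{upper}
\nu(Y)\le4+2s+3i+k+\theta-\ell.
\end{equation}
We now show that each of the following three cases is impossible.

{\bf 1. Some entering edge is not regular.}

Let it start at $u$, where $\Delta=uvw$. List the edges starting at $u$ in their order from $uv$ to $uw$. Label them $1$, $2$ or $3$ according as they enter through $uv$, $vw$ or $uw$. Two of them with different labels alternate if and only if the larger label comes first. By symmetry, assume that the label $1$ occurs. By Claim \ref{exchange}(ii), the list has at least three members.

We show that some bad pair in the list contains a $2$. Suppose not. By Claim \ref{exchange}(ii), the first $1$ is preceded by two $3$'s, and the last $3$ is followed by two $1$'s. A $2$ would come before both $1$'s or after both $3$'s, and it is a partner of at most one of them. So the list is $3,3,1,1$. Move both $1$'s across both $3$'s and across $uv$, and move both $3$'s across $uw$. This destroys four red--blue odd pairs and creates at most four blue--blue ones, contrary to our choice.

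Let $\{e,e'\}$ be a bad pair in the list that contains a $2$, and let $g$ be a third member of the list. Then $p\ne u$, so $u\notin J$, and at most $j-1$ members of the list belong to $Z$. Removing them from $Z$ leaves a set $Y$ with $\nu(Y)\ge4j+8-3(j-1)=j+11$. For this set $i=0$ and $k\le3$, and (\ref{upper}) gives $k+\theta-\ell\ge j+3$.

Hence $k=3$. So six edges enter and none is single, which forces $\theta=1$, $\ell=0$ and $j=1$. Thus $g$ enters through $h$. The three edges of $Y\cap P'$ start at $p$ and enter through three different edges, and two of them are partners. One of these two is not regular and violates Claim \ref{exchange}(ii).

From now on all entering edges are regular. For $Y=Z$, (\ref{upper}) gives
\begin{equation}\label{star}
2s+3i+k+\theta-\ell\ge4j+4.
\end{equation}
Neither $e$ nor $e'$ contains $p$, so $i=0$ if $j=1$.

{\bf 2. Exactly two edges enter, they form a bad pair, and they are not both double.}

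Now $P'$ consists of at most two passing edges, and $\theta=0$. So (\ref{star}) forces $j=s=k=2$, and (\ref{upper}) must hold with equality. Then $Z$ contains both second partners. One of them is blue, and it forms an odd pair with a red edge. This pair was not counted in (\ref{upper}), a contradiction.

{\bf 3. At least three edges enter.}

Call two edges {\em twins} if they enter through the same edge. A bad pair is {\em admissible} if one of its edges has a twin, or if there are no twins at all. If there are no twins, every entering edge alternates with two others, so it lies in an admissible pair. If $g_1,g_2$ are twins, every other entering edge forms an admissible pair with $g_1$ or $g_2$. If moreover $g_1,g_2$ are partners, it forms one with each of them. So admissible pairs exist, every single entering edge lies in one, and so does at least one of any two entering edges that are partners.

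Choose an admissible pair $\{e,e'\}$ with $s$ as small as possible. Subject to this, choose it without a common endpoint if possible. By the previous paragraph, $\theta\ge1$ implies $s\le1$. So $2s+\theta\le4$, and (\ref{star}) gives
$$3i+k-\ell\ge4j.$$
If $j=1$, then $k=4$, so six edges enter and four of them start at $p$. This is impossible for regular edges. Hence $j=2$, $i=2$ and $k-\ell\ge2$. Write $J=\{p,x\}$. Both $e$ and $e'$ end at $x$, so a twin of $e$ or $e'$ is not in $Z$ and is counted by $\ell$. If $\ell\ge1$, then $k\ge3$ and six edges enter; but then $\ell=2$ and $k\le2$. So $\ell=0$, and by admissibility there are no twins.

Thus exactly three edges $e,e',g$ enter, at most one edge passes, and $k=2$. Now (\ref{star}) forces $s=2$ and $\theta=0$, so $\nu(Z)\le16$. As $s=2$, all three pairs of entering edges are bad. By our choice, each of them has $s=2$ and a common endpoint. So $g=px$, and $g$ has two partners. Both $\{e,f\}$ and $\{e',f'\}$ consist of an edge that contains only $x$ and an edge that contains only $p$ from $J$. With (\ref{delete}) we get
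$$W(E_J)\ge W(E_{\{p\}})+W(E_{\{x\}})-W(\{g\})+6>2b-(a-6)+6\ge2b+3.$$
This improves the bound of Claim \ref{notree}, and therefore (\ref{nu}), by $3$. So $3\nu(Z)>49$, a contradiction.

It remains to consider two edges that enter through the same edge. They are regular and no other edge enters, so their ends are consecutive. They are not partners, since the drawing is optimal.
\end{proof}

\begin{claim}\label{quad}
A quadrilateral face $Q$ has at most two heavy edges with a quadrilateral face on the other side.
\end{claim}

\begin{proof}
Let $Q=v_1v_2v_3v_4$, let $f=v_1v_2$ be such an edge, and let $e$ be a partner of $f$. Deleting $f$ merges its two faces into a face with six sides, which contains both ends of $e$. The subgraph $H-f+e$ is as good a choice as $H$, and $e$ is heavy in it. By Claim \ref{triangle}, $e$ does not cut off a triangle, so it joins opposite corners of the hexagon. Since $G$ is simple, one partner of $f$ has its end in $Q$ at $v_3$, and the other at $v_4$.

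It suffices to show that the opposite edge $f'=v_3v_4$ cannot be of the same kind. Suppose it is. The faces across $f$ and $f'$ are different: a second face on the same four vertices would have the same boundary as $Q$, forcing $n=4$, or would contain both diagonals of $Q$. The partner of $f$ at $v_3$ and the partner of $f'$ at $v_2$ alternate. By Lemma \ref{alternate} they are partners, so each has three partners, a contradiction.
\end{proof}

We finish with a discharging argument. Give charge $a-3$ to the single, $a-6$ to the double and $a-\frac92$ to the mixed edges. The total charge is $am-3X-a|E(H)|$.

Every blue edge sends half of its charge to each of two sides of its red partners, chosen by (\ref{parity}) as follows.
\begin{itemize}
\item If its ends lie in different faces, each of these faces has exactly one side that belongs to a partner other than a bridge. Take these two sides.
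\item If its ends lie in the same face and one of its partners is a bridge of $H$, take both sides of such a bridge.
\item Otherwise it has two red partners that lie between the same two faces. Take their sides in one of these faces that is not a triangle.
\end{itemize}
So a triangle receives charge only from the edges that enter it.

We make two corrections. If two mixed partners enter the same triangle, each of them sends $\frac14$ less to the triangle and $\frac14$ more to its other side. By Claim \ref{triangle} they enter through different edges, so they do not also enter a second triangle together. If a heavy edge lies between a quadrilateral and a larger face, we move $\frac12$ from its side in the quadrilateral to its other side.

Now every side has charge at most $a-3$. A side of an edge that is neither heavy nor a bridge has charge at most
$$\max\Big\{\frac{a-3}2,\ \frac{a-6}2+\frac{a-4}2\Big\}=a-5,$$
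by Claim \ref{exchange}(i). Before the second correction, a side of a heavy edge has charge $a-\frac92$. Consequently:
\begin{itemize}
\item a triangle has charge at most $a-5$, by Claim \ref{triangle} and the first correction;
\item a quadrilateral has charge at most $4(a-5)+1\le3a-10$, by Claim \ref{quad};
\item a face $\Phi$ with $|\Phi|\ge5$ has charge at most $(a-3)|\Phi|$.
\end{itemize}
In each case the charge of $\Phi$ is at most $(2a-5)|\Phi|-b$. If $H$ has $F$ faces, Euler's formula gives
$$am-3X\le a|E(H)|+2(2a-5)|E(H)|-bF=b\big(|E(H)|-F\big)=b(n-2).$$
So (\ref{goal}) holds for $G$, a contradiction. \qed

\section{Proof of Theorem \ref{crlemma}}\label{sec:cr}

\begin{proof}
The function $c$ is increasing on $[4,\frac{35}6]$. If $m\le\frac{35}6n$, Theorem \ref{linear} gives
$$\ocr(G)\ge c(m/n)\,\frac{m^3}{n^2}\ge c(d)\,\frac{m^3}{n^2}.$$

For $m>\frac{35}6n$ we use the standard sampling argument, as in \cite{KT23} and \cite{AT26}. Take a drawing with $\ocr_*(G)$ odd pairs in which adjacent edges cross an even number of times. Keep each vertex independently with probability $p=\frac{35n}{6m}$. An odd pair involves four vertices, so it survives with probability $p^4$. By Theorem \ref{linear}, every drawing with $n'\ge0$ vertices and $m'$ edges has at least $3m'-\frac{35}3n'$ odd pairs. Taking expectations,
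$$p^4\ocr_*(G)\ge3p^2m-\frac{35}3pn=p^2m.$$
Hence $\ocr_*(G)\ge\frac{36}{1225}\frac{m^3}{n^2}=c(\frac{35}6)\frac{m^3}{n^2}$.

For tightness we use the constructions of Pach and T\'oth \cite{PT97}, which add all diagonals to the faces of suitable plane graphs. Quadrilateral faces give, for every $n_1\ge12$, a graph with $n_1$ vertices, $4(n_1-2)$ edges and $n_1-2$ crossings. Pentagonal faces give, for infinitely many $n_2$, a graph with $n_2$ vertices, $5(n_2-2)$ edges and $\frac{10}3(n_2-2)$ crossings. The latter graphs attain both bounds of Theorem \ref{linear}.

Let $4\le d\le5$. Take the disjoint union of one graph of each kind and a copy of $K_{14}$, where $n_1+n_2\to\infty$ and $n_2/(n_1+n_2)$ tends to $d-4$ from above. (For $d=5$ omit the first graph.) The union has $m\ge dn$ and $m=(d+o(1))n$. Its number of crossings is
$$\Big((5-d)+\frac{10}3(d-4)+o(1)\Big)n=\big(c(d)+o(1)\big)\frac{m^3}{n^2}.\qedhere$$
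\end{proof}

\bigskip

{\bf Remarks.}

1. Sampling is needed only for $m>\frac{35}6n$. Below this density, Theorem \ref{crlemma} holds for $\ocr(G)$ and $\pcr(G)$ as well. In particular, for $4\le d\le5$ the least values of $\ocr$, $\pcr$ and $\cro$ among graphs with $n$ vertices and at least $dn$ edges are all $\big(\frac{7d-25}3+o(1)\big)n$.

2. Corollary \ref{two} does not reach the bound $5n-10$ for $2$-planar graphs \cite{PT97}. That bound is the limit of (\ref{goal}), divided by $a$, as $a\to\infty$, for drawings in which every edge has at most two partners. For large $a$, however, (\ref{delete}) is too weak for our proof of Claim \ref{triangle}. So the case $k=2$ of the first problem in \cite{AT26} remains open.

\begin{problem}
Is $m_2^{\rm odd}(n)\le5n-10$ for all $n\ge3$?
\end{problem}

3. Our proof depends on every edge having at most two partners, so it does not reach linear bounds with slope above $3$. For large densities Theorem \ref{Hung} remains the stronger result.

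\begin{problem}
Does the Crossing Lemma hold for $\ocr_*$ with a constant larger than $2/27$ when $d$ is large?
\end{problem}

\end{document}
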